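\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathptmx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\KM}{\mathbb{K}}
\newcommand{\ho}{\widehat{\otimes}}
\newcommand{\bo}{\bar{\otimes}}
\newcommand{\dif}{\mathrm{d}}
\DeclareMathOperator{\Id}{id}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newcommand{\sect}[1]{\par\vskip20pt\refstepcounter{section}%
 \centerline{\bf \S\;\thesection\ \ #1}\nopagebreak\vskip14pt}
\newcommand{\subsect}[2]{\par\bigskip\noindent{\bf - #1 - #2}%
 \par\nopagebreak\medskip}

\begin{document}

\title{A short proof that quasi-Hopf QUE algebras\\ can be made admissible}
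\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Enriquez and Halbout that every
quasi-Hopf quantized universal enveloping algebra becomes admissible after a
twist. We construct generators of the Drinfeld subalgebra $U'$ together with
the twist, so no comparison of differently bracketed coproducts is needed.
The same argument gives the flatness of $U'$ and its invariance under
admissible twists. We also deduce their theorem on Lie associators from the
Eilenberg--Zilber theorem.
\end{abstract}

\sect{Introduction}

In \cite{Dr1}, Drinfeld attached to a quantized universal enveloping (QUE)
algebra $U$ a subalgebra $U'$, defined by $\hbar$-adic conditions on the
iterated coproducts. It deforms an algebra of formal series (see \cite{Ga}
for proofs). Enriquez and Halbout \cite{EH1} extended the construction to
quasi-Hopf QUE (QHQUE) algebras $(U,\Delta,\Phi)$, for which there is one
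iterated coproduct for each binary tree. They called $U$ {\it admissible} if
$\hbar\log\Phi$ lies in the completed tensor cube of $U'$. Their main theorem
says that admissibility can always be reached by twisting.

The argument of \cite{EH1} rests on three families of identities, each
obtained by induction on trees. They expand the reduced coproducts of a
product, compare two trees, and describe the effect of a twist (Proposition
2.4, Proposition 3.1 and Lemma 4.3 there). The authors later reported an
error in their construction of the twist, and gave a corrected proof for
invariant solutions of the pentagon equation in $U(\g)^{\otimes3}[[\hbar]]$
(\cite{EH2}, Section 1 and Appendix A). Related results, in which a twist is
made admissible by a gauge transformation, are \cite[Proposition 5.2]{EH2}
and \cite[Proposition 4.2]{HT}. In these later settings the coproduct is
coassociative, so the structure of $U'$ is known in advance. The general case
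has an additional difficulty: $U'$ moves when one twists, and it is known to
be large enough only once $\Phi$ is admissible.

\smallskip

We get around this by keeping $U'$ out of the induction. We lift the Lie
algebra $\g$ to $U$ by a linear map $s$. From $s$ and the product of $U$
alone, we build Lie subalgebras $M_k\subset U^{\ho k}$; twists have no effect
on them. We then solve
$$\log\Phi\in M_3,\qquad \Delta(s(x))-s(x)\otimes1-1\otimes s(x)\in M_2$$
order by order in $\hbar$, correcting $\Phi$ and $s$ in turn. One statement,
Proposition \ref{correction}, supplies both corrections. Its hypothesis comes
from the pentagon in the first case and from quasi-coassociativity in the
second. Once the two conditions hold, the estimates that define $U'$ follow
for all trees at once.

Some ingredients are taken from earlier work. Removing obstructions by
co-Hochschild cohomology is Drinfeld's method \cite{Dr2}, also used in
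\cite{EH1}. The idea of working, at order $\hbar^n$, modulo elements of degree
at most $n+1$ is found in \cite{EH2}. The description of $U'$ by monomials in
well-chosen lifts follows the Hopf case \cite{Dr1,Ga}. What we add is the
algebras $M_k$ and the simultaneous induction on $s$ and $\Phi$. No result of
\cite{EH1,EH2,Ga,HT} is used.

\sect{Outline of results}

We work over a field $\KM$ of characteristic zero. Let $U$ be a topologically
free $\KM[[\hbar]]$-algebra, and write $U_k=U^{\ho k}$. Completions and
closures in $U_k$ are $\hbar$-adic. Suppose given algebra morphisms
$\Delta:U\to U_2$ and $\epsilon:U\to\KM[[\hbar]]$, where $\epsilon$ is a
counit for $\Delta$. Define algebra morphisms $\partial_i:U_k\to U_{k+1}$ as
follows: $\partial_0u=1\otimes u$, $\partial_{k+1}u=u\otimes1$, and for
$1\le i\le k$, $\partial_i$ applies $\Delta$ to the $i$th factor. We put
$$\partial=\sum_{i=0}^{k+1}(-1)^i\partial_i,\qquad
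\pi=(\Id-\epsilon(\cdot)1)^{\otimes k},\qquad U_k^+=\pi(U_k).$$
So $U_k^+$ consists of the elements killed by $\epsilon$ in each factor.

In a {\it QHQUE algebra} $(U,\Delta,\Phi)$ (see \cite{Dr2}), the bialgebra
$U/\hbar U$ is an enveloping algebra $U(\g)$, and $\Phi\in1+\hbar U_3^+$
satisfies
\begin{gather}
(\Id\otimes\Delta)\circ\Delta=\Ad(\Phi)\circ(\Delta\otimes\Id)\circ\Delta,
\label{coass}\\
(\partial_3\Phi)(\partial_1\Phi)
=(\partial_0\Phi)(\partial_2\Phi)(\partial_4\Phi),\label{pent}\\
\Alt(\Phi)\equiv0\pmod{\hbar^2}.\label{alt}
\end{gather}
Here $\Alt$ is the total antisymmetrization. The dimension of $\g$ is
arbitrary, and the antipode will play no role.

A {\it twist} is an invertible element $F\in1+U_2^+$. The units of an
enveloping algebra are scalars, so $F\equiv1$ modulo $\hbar$. The group of
twists acts on QHQUE structures by
$${}^F\Delta=\Ad(F)\circ\Delta,\qquad
{}^F\Phi=(\partial_0F)(\partial_2F)\,\Phi\,
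(\partial_1F)^{-1}(\partial_3F)^{-1}.$$

An {\it iterated coproduct} $D:U_k\to U_m$, $m\ge k\ge1$, is a composite of
$m-k$ maps, each applying $\Delta$ to one factor. For $k=1$, the maps $\pi D$
are the maps $\delta^{(P)}$ attached in \cite{EH1} to the trees $P$ with $m$
leaves. Set
$$U'=\{u\in U\mid \pi D(u)\in\hbar^mU_m
\text{ for all $m\ge1$ and all iterated coproducts }D:U\to U_m\}.$$
Let $(U')^{\bo k}$ be the closure of $(U')^{\otimes k}$ in $U_k$ (see Remark
\ref{completion} for the comparison with \cite{EH1}). The QHQUE algebra is
{\it admissible} if $\hbar\log\Phi\in(U')^{\bo3}$.

The main result is proved in Sections \ref{s:lie} and \ref{s:twist}.

\begin{theorem}[{\cite[Theorem 1.3, 2)]{EH1}}]\label{main}
For every QHQUE algebra $(U,\Delta,\Phi)$, some twist $F$ makes
$(U,{}^F\Delta,{}^F\Phi)$ admissible.
\end{theorem}

In Section \ref{s:flat}, we run the same induction without twisting and
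obtain:

\begin{theorem}[{\cite[Theorems 1.2 and 1.3, 1)]{EH1}}]\label{flat}
Suppose that $(U,\Delta,\Phi)$ is admissible.
\begin{description}
\item[1)] $U'$ is a topologically free subalgebra of $U$, and
$\Delta(U')\subset(U')^{\bo2}$. Filter $U'/\hbar U'$ by the images of the
$U'\cap\hbar^pU$. Then it is isomorphic, as a filtered algebra, to
$\widehat S(\g)=\prod_{p\ge0}S^p(\g)$.
\item[2)] If $F$ is a twist with $\hbar\log F\in(U')^{\bo2}$, then
$(U,{}^F\Delta,{}^F\Phi)$ is admissible and has the same subalgebra $U'$.
\end{description}
\end{theorem}

Section \ref{s:assoc} is independent of these two theorems. It proves the
companion result of \cite{EH1}: the twist class of an associator contains
exactly one Lie associator (Theorem \ref{assoc}).

\sect{The Lie algebras attached to a section}\label{s:lie}

We recall two facts about $U(\g)$ in (a), define $L_k$ and $M_k$ in (b), and
prove the correction statement in (c). For $u\in U_k$, we denote its
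reduction modulo $\hbar$ by $\bar u\in U(\g)^{\otimes k}$. We write $y^{(i)}$
for the tensor with $y$ in the $i$th place and $1$ elsewhere.

\subsect{a}{The co-Hochschild complex}

We identify the coalgebras $S(\g)$ and $U(\g)$ by symmetrization. This grades
$U(\g)^{\otimes k}$ by total degree. An element {\it has degree $\le r$} if
its components of degree $>r$ vanish. Equivalently, it is a linear
combination of products of at most $r$ elements $x^{(i)}$, $x\in\g$.

Let $C^k=(S^{>0}(\g))^{\otimes k}$ be the reduction of $U_k^+$. The reduction
$\dif$ of $\partial$ preserves the degree, and $(C^\cdot,\dif)$ is the
normalized co-Hochschild complex of $S(\g)$. Its cohomology is classical
(\cite[Proposition 2.2]{Dr2}, \cite[Theorem XVIII.7.1]{Ka}; normalizing does
not change the cohomology).

\begin{proposition}\label{cartier}
$\Alt$ induces an isomorphism $H^k(C^\cdot,\dif)\to\wedge^k(\g)$. In
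particular, a cocycle in $C^k$ with no component of degree $k$ is a
coboundary.
\end{proposition}

Iterated coproducts detect the degree:

\begin{lemma}\label{detect}
Let $r\ge0$, and let $u\in U_k$ satisfy $\bar u\in C^k$. If
$\pi D(u)\in\hbar U_m$ for all iterated coproducts $D:U_k\to U_m$ with $m>r$,
then $\bar u$ has degree $\le r$.
\end{lemma}

\begin{proof}
Choose iterated coproducts $D_p:U\to U_p$. Modulo $\hbar$, the map $\pi D_p$
kills $S^q(\g)$ for $q<p$, and on $S^p(\g)$ it is the injection
$x_1\cdots x_p\mapsto\sum_{\tau\in\mathfrak S_p}
x_{\tau(1)}\otimes\cdots\otimes x_{\tau(p)}$.
If $\bar u\ne0$, take a nonzero component of $\bar u$ in
$S^{p_1}(\g)\otimes\cdots\otimes S^{p_k}(\g)$ with $m=\sum p_i$ maximal. The
reduction of $\pi(D_{p_1}\otimes\cdots\otimes D_{p_k})$ kills all the other
components, but not this one. Hence $m\le r$.
\end{proof}

\subsect{b}{Definition of $L_k$ and $M_k$}

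A {\it section} is a $\KM$-linear map $s:\g\to U_1^+$ with
$\overline{s(x)}=x$. Given $s$, let $\lf_k$ be the Lie $\KM$-subalgebra of
$U_k$ generated by $1$ and the $s(x)^{(i)}$, for $x\in\g$ and $1\le i\le k$.
Let $\lf_k^r$ be the span of the products of $r$ elements of $\lf_k$. Set
$$L_k=\text{closure of }\sum_{r\ge1}\hbar^{r-1}\lf_k^r,\qquad
M_k=\text{closure of }\sum_{r\ge2}\hbar^{r-1}\lf_k^r.$$
These are $\KM[[\hbar]]$-modules, because $1\in\lf_k$. They depend on neither
$\Delta$ nor $\Phi$. For $n\ge1$, we also use the closed submodules
$$L_k(n)=L_k+\hbar^nU_k,\qquad M_k(n)=M_k+\hbar^nU_k.$$
Their intersections over all $n$ are $L_k$ and $M_k$.

\begin{lemma}\label{basic}
The following hold for every section $s$ and every $n\ge1$.
\begin{description}
\item[1)] $\hbar L_kL_k\subset M_k\subset L_k\cap\hbar U_k$, \
$[L_k,L_k]\subset L_k$ \ and \ $[L_k,M_k]\subset M_k$.
\item[2)] $\pi$ preserves $L_k$ and $M_k$, and $\pi(L_k)\subset\hbar^{k-1}U_k$.
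\item[3)] If $u\in U_k$ and $\bar u$ has degree $\le n+1$, then
$\hbar^nu\in M_k(n+1)$.
\item[4)] $M_k(n+1)$ depends only on $s$ modulo $\hbar^n$.
\end{description}
\end{lemma}

\begin{proof}
1) We have $\lf_k^p\lf_k^q\subset\lf_k^{p+q}$, and
$[\lf_k^p,\lf_k^q]\subset\lf_k^{p+q-1}$ by the Leibniz rule.

2) Elements placed in different factors commute. So $\lf_k$ is spanned by $1$
and by elements $y^{(i)}$ with $y\in\lf_1$ and $\epsilon(y)=0$. Consider a
product of $r$ of these spanning elements. If all $k$ places occur in it,
then $r\ge k$ and $\pi$ fixes it. Otherwise $\pi$ kills it.

3) $\bar u$ is the reduction of an element of $\lf_k^{n+1}$.

4) The image of $\lf_k^r$ in $U_k/\hbar^nU_k$ depends only on $s$ modulo
$\hbar^n$, and in $M_k$ it is multiplied by $\hbar^{r-1}$ with $r\ge2$.
\end{proof}

\subsect{c}{Behavior under the coproduct}

For $n\ge1$, consider the following condition on $s$ and $\Delta$:
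\begin{equation*}
\partial s(x)=1\otimes s(x)-\Delta(s(x))+s(x)\otimes1\ \in\ M_2(n)
\quad\text{for all }x\in\g.\tag{$A_n$}
\end{equation*}
This is a condition modulo $\hbar^n$, but it controls the coproducts of $M_k$
modulo $\hbar^{n+1}$. The induction depends on this gain of one order.

\begin{lemma}\label{stable}
If $(A_n)$ holds, then
$$\partial_iL_k(n)\subset L_{k+1}(n)\quad\text{and}\quad
\partial_iM_k(n+1)\subset M_{k+1}(n+1)$$
for all $k$ and $i$. Consequently, every iterated coproduct $D:U_k\to U_m$
satisfies
\begin{equation}\label{estimate}
\pi D\big(L_k(n)\big)\subset\hbar^{\min(m-1,\,n)}U_m,\qquad
\pi D\big(M_k(n+1)\big)\subset\hbar^{\min(m-1,\,n+1)}U_m.
\end{equation}
\end{lemma}

\begin{proof}
By $(A_n)$, the algebra morphism $\partial_i$ sends the generators of $\lf_k$
into $L_{k+1}(n)$. This is a Lie algebra, so
$\partial_i\lf_k\subset L_{k+1}(n)$. For $r\ge2$, Lemma \ref{basic}, 1) then
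gives
$$\partial_i(\hbar^{r-1}\lf_k^r)\subset
\hbar^{r-1}(L_{k+1})^r+\hbar^{n+r-1}U_{k+1}\subset M_{k+1}(n+1).$$
This proves the first two inclusions. By iteration, $D$ maps $L_k(n)$ to
$L_m(n)$, and $M_k(n+1)$ to $M_m(n+1)\subset L_m(n+1)$. Now
(\ref{estimate}) follows from Lemma \ref{basic}, 2).
\end{proof}

\begin{proposition}\label{correction}
Assume $(A_n)$, and let $2\le k\le n+1$. Suppose that $c\in U_k^+\cap M_k(n)$
and $\partial c\in M_{k+1}(n+1)$. Then $c+\hbar^n\partial b\in M_k(n+1)$ for
some $b\in U_{k-1}^+$.
\end{proposition}

\begin{proof}
Write $c=c_0+\hbar^nu$ with $c_0\in M_k$. After applying $\pi$, we may assume
that $u\in U_k^+$. By Lemma \ref{stable},
$$\hbar^n\partial u=\partial c-\partial c_0\in M_{k+1}(n+1).$$
So (\ref{estimate}) gives $\pi D(\partial u)\in\hbar U_m$ for every iterated
coproduct $D:U_{k+1}\to U_m$ with $m>n+1$. By Lemma \ref{detect},
$\dif\bar u$ has degree $\le n+1$.

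The sum of the components of $\bar u$ of degree $>n+1$ is therefore a
cocycle. Since $k\le n+1$, Proposition \ref{cartier} shows that it equals
$-\dif\bar b$ for some $b\in U_{k-1}^+$. The reduction of $u+\partial b$ then
has degree $\le n+1$, and Lemma \ref{basic}, 3) gives
$\hbar^n(u+\partial b)\in M_k(n+1)$.
\end{proof}

\sect{Construction of the twist}\label{s:twist}

We give a criterion for admissibility in (a), carry out one step of the
induction in (b), and deduce Theorem \ref{main} in (c).

\subsect{a}{Adapted sections}

Along with $(A_n)$, we consider the condition
\begin{equation*}
\log\Phi\in M_3(n).\tag{$B_n$}
\end{equation*}
Both $(A_1)$ and $(B_1)$ hold for every section. By Lemma \ref{basic}, 4),
the conditions $(A_n)$ and $(B_n)$ depend only on $(s,\Delta,\Phi)$ modulo
$\hbar^n$. We call $s$ {\it adapted} to $(\Delta,\Phi)$ if they hold for all
$n$, that is, if $\partial s(\g)\subset M_2$ and $\log\Phi\in M_3$.

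\begin{lemma}\label{criterion}
If $s$ is adapted, then $\KM+\hbar L_1\subset U'$ and
$\KM+\hbar L_k\subset(U')^{\bo k}$ for all $k$. In particular,
$(U,\Delta,\Phi)$ is admissible.
\end{lemma}

\begin{proof}
Let $D:U\to U_m$ be an iterated coproduct. We have $\pi D(1)=0$, and
(\ref{estimate}) with $n\ge m$ gives $\pi D(\hbar L_1)\subset\hbar^mU_m$. So
$\KM+\hbar L_1\subset U'$. Next, $\hbar L_k$ is the closed span of the
nonempty products of elements $(\hbar y)^{(i)}$, $y\in\lf_1$. Each such
product is a pure tensor with factors in $\KM+\hbar L_1$. So
$\hbar L_k\subset(U')^{\bo k}$. Finally, $\hbar\log\Phi\in\hbar L_3$.
\end{proof}

\subsect{b}{The inductive step}

\begin{proposition}\label{step}
Let $n\ge1$.
\begin{description}
\item[1)] If $(A_n)$ and $(B_n)$ hold, then after a twist by some
$F\in1+\hbar^nU_2^+$, the same section satisfies $(A_n)$ and $(B_{n+1})$.
\item[2)] If $(A_n)$ and $(B_{n+1})$ hold, then some section congruent to $s$
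modulo $\hbar^n$ satisfies $(A_{n+1})$ and $(B_{n+1})$, for the same $\Delta$
and $\Phi$.
\end{description}
\end{proposition}

\begin{proof}
Put $\varphi=\log\Phi\in\hbar U_3^+$.

1) We first find $b\in U_2^+$ such that
\begin{equation}\label{goal}
\varphi+\hbar^n\partial b\in M_3(n+1).
\end{equation}
If $n=1$, the reduction of $\varphi/\hbar$ is a cocycle by (\ref{pent}), and
$\Alt$ kills it by (\ref{alt}). So it is a coboundary, which gives
(\ref{goal}).

Let $n\ge2$. By $(B_n)$ and Lemma \ref{stable}, each $\partial_i\varphi$ lies
in $M_4(n)\subset\hbar U_4$. By Lemma \ref{basic}, 1), we have
$[M_4(n),M_4(n)]\subset M_4(n+1)$. Take logarithms in (\ref{pent}). All the
commutator terms of the Campbell--Baker--Hausdorff (CBH) series lie in
$M_4(n+1)$, so $\partial\varphi\in M_4(n+1)$. Proposition \ref{correction},
with $k=3$ and $c=\varphi$, gives (\ref{goal}).

Now let $F=1+\hbar^nb$. Then ${}^F\Delta\equiv\Delta$ modulo $\hbar^n$, so
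$(A_n)$ still holds. Also $\log({}^F\Phi)\equiv\varphi+\hbar^n\partial b$
modulo $\hbar^{n+1}$, so $(B_{n+1})$ holds.

\smallskip

2) Let $x\in\g$, and put $c=\partial s(x)$ and
$z=(\Delta\otimes\Id)\Delta(s(x))$. The counit axiom and $(A_n)$ give
$c\in U_2^+\cap M_2(n)$, and Lemma \ref{stable} gives $z\in L_3(n)$.
Expanding $\partial c$ and using (\ref{coass}), we find
$$\partial c=(\Delta\otimes\Id)\Delta(s(x))-(\Id\otimes\Delta)\Delta(s(x))
=(1-e^{\ad\varphi})(z).$$
By $(B_{n+1})$ and Lemma \ref{basic}, 1), $\ad\varphi$ maps $L_3(n)$ into its
submodule $M_3(n+1)$. So $\partial c\in M_3(n+1)$. Proposition
\ref{correction}, with $k=2$, gives $b_x\in U_1^+$ such that
$$\partial\big(s(x)+\hbar^nb_x\big)\in M_2(n+1).$$
Define a new section by $x\mapsto s(x)+\hbar^nb_x$ on a basis of $\g$. By
Lemma \ref{basic}, 4), it has the same modules $M_k(n+1)$ as $s$. It therefore
satisfies $(A_{n+1})$ and $(B_{n+1})$.
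\end{proof}

\subsect{c}{Proof of Theorem \ref{main}}

Start from any section $s_1$, and apply the two parts of Proposition
\ref{step} in turn for $n=1,2,\dots$ We get twists $F_n\in1+\hbar^nU_2^+$ and
sections $s_{n+1}\equiv s_n$ modulo $\hbar^n$, such that $s_n$ satisfies
$(A_n)$ and $(B_n)$ for the structure twisted by $F_{n-1}\cdots F_1$. The
limits $s=\lim s_n$ and $F=\lim F_n\cdots F_1$ exist, and they agree modulo
$\hbar^n$ with $s_n$ and $F_{n-1}\cdots F_1$. So $s$ is adapted to
$({}^F\Delta,{}^F\Phi)$, and Lemma \ref{criterion} shows that
$(U,{}^F\Delta,{}^F\Phi)$ is admissible. \qed

\begin{remark}
Axiom (\ref{alt}) was used only for $n=1$, and it cannot be dropped. Indeed
$\pi(U')\subset\hbar U$, so an admissible $\Phi$ is congruent to $1$ modulo
$\hbar^2$. On the other hand $\Alt\circ\,\dif=0$, so twists do not change
$\Alt(\Phi)$ modulo $\hbar^2$.
\end{remark}

\sect{Structure of $U'$ in the admissible case}\label{s:flat}

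We prove the converse of Lemma \ref{criterion} in (a), and Theorem \ref{flat}
in (b).

\subsect{a}{Description of $U'$ by a section}

Given a section $s$, define a linear map $\sigma:S(\g)\to U$ by
$$\sigma(x_1\cdots x_p)=\frac1{p!}\sum_{\tau\in\mathfrak S_p}
s(x_{\tau(1)})\cdots s(x_{\tau(p)}).$$
It lifts our identification of $S(\g)$ with $U(\g)$. So each element of $U$
is uniquely of the form $\sum_{r\ge0}\hbar^r\sigma(u_r)$, with $u_r\in S(\g)$.
Let $R$ be the closed submodule of those elements for which each $u_r$ has
degree $\le r$. Then $R\subset\KM+\hbar L_1$.

\begin{lemma}\label{upper}
If $(A_n)$ holds, then $U'\subset R+\hbar^{n+1}U$, and
$U_k^+\cap(U')^{\bo k}\subset\hbar M_k(n+1)$ for $k\ge2$.
\end{lemma}

\begin{proof}
Let $v\in U'$. Suppose that $v=a+\hbar^ru$ with $a\in R$ and $r\le n$; this
is possible for $r=0$. Let $D:U\to U_m$ be an iterated coproduct with $m>r$.
Then $\pi D(v)\in\hbar^{r+1}U_m$ by the definition of $U'$, and
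$\pi D(a)\in\hbar^{r+1}U_m$ by (\ref{estimate}). So
$\pi D(\pi u)=\pi D(u)\in\hbar U_m$. By Lemma \ref{detect} applied to $\pi u$,
the element $\bar u$ has degree $\le r$. Replacing $a$ by
$a+\hbar^r\sigma(\bar u)$, we get $v\in R+\hbar^{r+1}U$. The first inclusion
follows by induction on $r$.

It implies that $\pi(U')\subset\hbar L_1(n)$. So for $k\ge2$,
$$\pi\big((U')^{\otimes k}\big)\subset\hbar^k(L_k)^k+\hbar^{n+k}U_k
\subset\hbar M_k(n+1).$$
The last module is closed, which gives the second inclusion.
\end{proof}

\begin{proposition}\label{describe}
An admissible QHQUE algebra has an adapted section. For any adapted section,
$U'=R=\KM+\hbar L_1$.
\end{proposition}

\begin{proof}
If $U$ is admissible, then $\hbar\log\Phi\in U_3^+\cap(U')^{\bo3}$, so
$(A_n)$ implies $(B_{n+1})$ by Lemma \ref{upper}. We can therefore apply
Proposition \ref{step}, 2) for $n=1,2,\dots$ without twisting. The limit of
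the resulting sections is adapted. For an adapted section, Lemmas \ref{upper}
and \ref{criterion} give $U'\subset R\subset\KM+\hbar L_1\subset U'$.
\end{proof}

\subsect{b}{Proof of Theorem \ref{flat}}

Fix an adapted section $s$. By Lemma \ref{stable},
$\partial_iL_k\subset L_{k+1}$ and $\partial_iM_k\subset M_{k+1}$.

1) Since $U'=\KM+\hbar L_1$, Lemma \ref{basic}, 1) shows that $U'$ is a
subalgebra and that $[U',U']\subset\hbar^2L_1\subset\hbar U'$. Moreover
$\Delta(U')\subset\KM+\hbar L_2\subset(U')^{\bo2}$. Since $U'=R$, the map
$$\widehat S(\g)[[\hbar]]\to U',\qquad
\sum_{j,p\ge0}\hbar^jv_{j,p}\mapsto\sum_{j,p\ge0}\hbar^{j+p}\sigma(v_{j,p})
\qquad(v_{j,p}\in S^p(\g))$$
is an isomorphism of $\KM[[\hbar]]$-modules. Its reduction
$\widehat S(\g)\to U'/\hbar U'$ takes $\prod_{q\ge p}S^q(\g)$ onto the image
of $U'\cap\hbar^pU$. As $U'/\hbar U'$ is commutative, this reduction sends
$x_1\cdots x_p$ to the product of the classes of the $\hbar s(x_i)$. So it is
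multiplicative on $S(\g)$, and on $\widehat S(\g)$ by continuity for the
filtrations.

2) Put $f=\log F$. Lemma \ref{upper}, for all $n$, gives $f\in M_2$. Since
$\Delta(s(x))\in L_2$, we get
$${}^F\Delta(s(x))-\Delta(s(x))=(e^{\ad f}-1)\Delta(s(x))\in M_2.$$
Furthermore $\log({}^F\Phi)$ is a CBH series in $\log\Phi$ and the
$\pm\partial_if$, all of which lie in the closed Lie algebra $M_3$. So $s$ is
also adapted to $({}^F\Delta,{}^F\Phi)$. By Lemma \ref{criterion} and
Proposition \ref{describe}, the twisted algebra is admissible, and its
subalgebra $U'$ is again $\KM+\hbar L_1$. \qed

\begin{remark}\label{completion}
In \cite{EH1}, $(U')^{\otimes k}$ is completed for the tensor product of the
filtrations $U'\cap\hbar^pU$, and then viewed in $U_k$. The result is
contained in the closure of $(U')^{\otimes k}$, so the hypotheses of
\cite{EH1} imply ours. Conversely, when $U'=R$, each element of the closure
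has the form $\sum_r\hbar^r\sigma^{\otimes k}(u_r)$ with $u_r$ of degree
$\le r$. The $r$th term lies in the $r$th step of the tensor product
filtration, so the series converges in the completion of \cite{EH1}. Thus
Theorems \ref{main} and \ref{flat} hold with either definition.
\end{remark}

\sect{Lie associators}\label{s:assoc}

We state the result in (a), establish an exact sequence in (b), and conclude
in (c). The inductions in (c) are those of \cite[Section 7]{EH1}. The
simplification is in (b), where a standard connectivity argument for
symmetric powers (cf.\ \cite{DP}) replaces their explicit computation.

\subsect{a}{Formulation}

Let $\tf_k$ be the Lie algebra generated by elements $t^{ij}=t^{ji}$,
$1\le i\ne j\le k$, subject to $[t^{ij}+t^{il},t^{jl}]=0$ and
$[t^{ij},t^{lm}]=0$ for distinct indices. Thus $\tf_0=\tf_1=0$. Put
$\TC_k=U(\tf_k)$. We give the generators weight $1$ and denote weight
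completions by a hat.

The $\tf_k$ form a cosimplicial Lie algebra. The cofaces $\partial_0$ and
$\partial_{k+1}$ add an unused first or last index. For $1\le i\le k$,
$\partial_i$ splits the index $i$ into $i,i+1$, renumbers the later indices,
and sends a generator involving $i$ to the sum of the two corresponding
generators. The codegeneracies delete an index and kill the generators that
involve it. So $\partial$, the pentagon equation (\ref{pent}) and ${}^F\Phi$
make sense, for $\Phi\in\widehat\TC_3$ and
$F\in\widehat\TC_2=\KM[[t^{12}]]$ with constant term $1$. We say that $\Phi$
is {\it Lie} if $\log\Phi\in\widehat\tf_3$.

\begin{theorem}[{\cite[Theorem 7.1]{EH1}}]\label{assoc}
Let $\Phi\in\widehat\TC_3$ be a solution of (\ref{pent}) with constant term
$1$. Its twist class contains exactly one Lie element, and the twists that
fix $\Phi$ are the $e^{\lambda t^{12}}$, $\lambda\in\KM$.
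\end{theorem}

Every twist $F$ is symmetric and commutes with the $R$-matrix $e^{t^{12}/2}$.
So twisting preserves the hexagon and duality equations, and the theorem
applies in particular to associators, with or without the duality condition.

\subsect{b}{An exact sequence}

Symmetrization is natural for Lie algebra morphisms. It therefore gives a
decomposition of weight-graded cosimplicial vector spaces
$$\TC_k=\KM\oplus\tf_k\oplus Q_k,\qquad Q_k=\bigoplus_{p\ge2}S^p(\tf_k).$$

\begin{lemma}\label{exact}
The sequence $0\to Q_2\xrightarrow{\partial}Q_3\xrightarrow{\partial}Q_4$ is
exact.
\end{lemma}

\begin{proof}
For cosimplicial vector spaces $V$ and $W$, the complex $(V_k\otimes W_k)_k$
has the same cohomology as the tensor product of the complexes $V$ and $W$.
This is the Eilenberg--Zilber theorem (\cite[Theorem 8.5.1]{We}, applied in
the opposite category). The complex $(\tf_k)_k$ vanishes for $k<2$, so
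$(\tf_k^{\otimes p})_k$ has no cohomology for $k<2p$. The same holds for its
direct summand $(S^p(\tf_k))_k$. Hence $H^2(Q)=H^3(Q)=0$. Since $Q_1=0$, the
lemma follows.
\end{proof}

\subsect{c}{Proof of Theorem \ref{assoc}}

If $F-1$ has lowest term $b$, of weight $n$, then
\begin{equation}\label{first}
\log({}^F\Phi)=\log\Phi+\partial b+(\text{terms of weight}>n).
\end{equation}
Suppose that the components of $\log\Phi$ of weight $<n$ lie in $\tf_3$; this
is automatic for $n=2$. Write the component of weight $n$ as $a+q$, with
$a\in\tf_3$ and $q\in Q_3$. By (\ref{pent}) and the CBH formula,
$\partial(a+q)\in\tf_4$, so $\partial q=0$. Lemma \ref{exact} gives
$q=-\partial b$ with $b\in Q_2$ of weight $n$, and the twist by $1+b$ removes
$q$. The product of these twists over all $n$ converges, and it takes $\Phi$
to a Lie element.

For $F=e^{\lambda t^{12}}$, both $(\partial_0F)(\partial_2F)$ and
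$(\partial_3F)(\partial_1F)$ equal the central element
$e^{\lambda(t^{12}+t^{13}+t^{23})}$. So these twists act trivially. Now
suppose that $\Phi$ and ${}^F\Phi$ are both Lie. After multiplying $F$ by some
$e^{\lambda t^{12}}$, we may assume that it has no term of weight $1$. If
$F\ne1$, the lowest term $b$ of $F-1$ is a nonzero element of $Q_2$, and
(\ref{first}) gives $\partial b\in\tf_3\cap Q_3=0$. This contradicts Lemma
\ref{exact}. So the Lie element of a twist class is unique, and its
stabilizer is $\{e^{\lambda t^{12}}\}$. The group of twists is commutative,
so every element of the class has this stabilizer. \qed

\begin{thebibliography}{EH2}

\bibitem[DP]{DP} A. Dold, D. Puppe, {\it Homologie nicht-additiver Funktoren.
Anwendungen}, Ann. Inst. Fourier {\bf 11} (1961), 201--312.

\bibitem[Dr1]{Dr1} V. Drinfeld, {\it Quantum groups}, Proc. ICM (Berkeley,
1986), Amer. Math. Soc., 1987, 798--820.

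\bibitem[Dr2]{Dr2} V. Drinfeld, {\it Quasi-Hopf algebras}, Leningrad Math. J.
{\bf 1} (1990), 1419--1457.

\bibitem[EH1]{EH1} B. Enriquez, G. Halbout, {\it Poisson algebras associated
to quasi-Hopf algebras}, Adv. Math. {\bf 186} (2004), 363--395;
arXiv:math/0211357. Statement numbers refer to the arXiv version.

\bibitem[EH2]{EH2} B. Enriquez, G. Halbout, {\it Coboundary Lie bialgebras and
commutative subalgebras of universal enveloping algebras}, Pacific J. Math.
{\bf 229} (2007), no.~1; arXiv:math/0503608. Statement numbers refer to the
arXiv version.

\bibitem[Ga]{Ga} F. Gavarini, {\it The quantum duality principle}, Ann. Inst.
Fourier {\bf 52} (2002), 809--834; arXiv:math/9909071.

\bibitem[HT]{HT} G. Halbout, X. Tang, {\it Quantization of Poisson-Hopf stacks
associated with group Lie bialgebras}, arXiv:math/0703359.

\bibitem[Ka]{Ka} C. Kassel, {\it Quantum groups}, Graduate Texts in
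Mathematics 155, Springer, 1995.

\bibitem[We]{We} C. Weibel, {\it An introduction to homological algebra},
Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
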